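\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Chemical potential and determinant anomalies in interacting and inhomogeneous Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeta-regularized one-loop partition function of $N$ scalar fields at finite temperature and chemical potential is obtained from the unfactorized fluctuation matrix, in any dimension and for non-commuting stationary backgrounds. It differs from the canonical one by a local shift of the vacuum energy, which is computed together with its gradient and boundary terms. For constant backgrounds, taking the algebraic determinant first is shown to give exactly the average over its second order factorizations. This extends Filippi's formula to the interacting gas, proves a conjecture of Elizalde, Filippi, Vanzo and Zerbini, and decides which factorizations produce a spurious dependence on the chemical potential.
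\end{abstract}

\maketitle

\section{The Bose gas in a stationary background}
\label{sec1}

At one loop, the grand canonical partition function of a relativistic Bose gas is given by the determinant of a matrix of differential operators \cite{kap,hw,bbd}. For a free complex field of unit charge the algebraic determinant $P$ of this matrix factorizes in two ways,
\begin{equation}
P=K_+K_-=L_+L_-,\qquad K_\pm=E^2-(\partial_\tau\pm\mu)^2,\qquad L_\pm=-\partial_\tau^2+(E\pm\mu)^2,
\label{KL}
\end{equation}
where $E^2=-\nabla^2+m^2$. Filippi \cite{fil}, reporting on work with Elizalde, Vanzo and Zerbini \cite{efvz}, showed that both lead to the same zeta-regularized result once the multiplicative anomaly $a(X,Y)=\ln\det XY-\ln\det X-\ln\det Y$ \cite{wod} is kept. In four dimensions this result for $\ln Z$ contains the extra term
\begin{equation}
-\frac{\beta V}{16\pi^2}\,\mu^2\Big(m^2-\frac{\mu^2}{3}\Big).
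\label{extra}
\end{equation}
For the interacting gas these authors found the anomaly but not the regularized partition function.

Dowker \cite{dow} objected to taking the algebraic determinant first. McKenzie-Smith and Toms \cite{mt} traced (\ref{extra}) and its interacting analogue to the regularized zero-point sum. They asked for a way of telling in advance which factorizations are anomalous. Evans \cite{evans} compared with dimensional regularization and concluded that (\ref{extra}) carries no new physics. All these calculations use constant backgrounds.

For variable backgrounds the closest work is that of Fursaev and Zelnikov \cite{fz,fur1,fur2}. They related the Euclidean and canonical free energies by a continuation in the background fields, and found the divergences of the zero-point sum. Their argument is not claimed to be rigorous \cite{fur1}, and the relation is stated up to finite counterterms \cite{fur3}. Terms like (\ref{extra}) are precisely such finite terms. To my knowledge they have not been determined in general.

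I will consider $N$ real fields on $S^1_\beta\times\Sigma$, where $\Sigma$ is a smooth compact manifold of dimension $d=D-1\geq1$. The fluctuation operator, and its restriction to modes proportional to $e^{i\omega\tau}$, are
\begin{equation}
A=-W\partial_\tau^2+2B\partial_\tau+H,\qquad A(\omega)=W\omega^2+2i\omega B+H .
\label{A}
\end{equation}
Here $H$ is a real self-adjoint second order differential operator on $\Sigma$ with positive scalar principal symbol. The differential operator $B$ is symmetric, purely imaginary and of order at most one, and $W$ is a positive function. All coefficients are smooth and independent of $\tau$. I assume stability, $H>0$, but {\em no commutation relation} between $W$, $B$ and $H$. Two cases will be covered.
\begin{itemize}
\item[(a)] $\Sigma$ has no boundary. This allows any stationary metric with a timelike Killing vector, and any stationary gauge field or condensate.
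\item[(b)] $W=1$, $H=-\nabla^2+U$, and $B$ and $U$ are matrix functions. Now $\Sigma$ may have a smooth boundary, with Dirichlet conditions or Robin conditions $(\nabla_n+S)\phi=0$, where $n$ is the inward normal.
\end{itemize}
The $O(2)$ model with interaction $\lambda\phi^4/4!$ and background field $\Phi$ falls under (b), with
\begin{equation}
B=\mu\sigma_2,\qquad U=\bar m^2-\mu^2+\delta\,\sigma_3,\qquad \bar m^2=m^2+\frac{\lambda\Phi^2}{3},\qquad \delta=\frac{\lambda\Phi^2}{6}.
\label{O2}
\end{equation}
An electrostatic potential is included by letting $\mu$ depend on position.

The main results are the determinant of $A$ itself, Eqs.~(\ref{main}) and (\ref{closed}), and that of its algebraic determinant, Eqs.~(\ref{pair}) and (\ref{alg}).

\section{Regularization and normal modes}
\label{sec2}

For an operator $X$ of order $2n$, let $\zeta(s|X)=\Tr X^{-s}$ and \cite{zeta}
\begin{equation}
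\ln\det\frac{X}{M^{2n}}=-\partial_s\big[M^{2ns}\zeta(s|X)\big]_{s=0},
\end{equation}
where $M$ is the renormalization scale. The partition function is defined by $\ln Z=-\frac12\ln\det(A/M^2)$, with the trace taken over field indices and spacetime together. Everything will be expressed through
\begin{equation}
\theta(t,\omega)=\Tr_\Sigma\, e^{-tA(\omega)},\qquad \kappa(t,\tau)=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,e^{i\omega\tau}\theta(t,\omega).
\end{equation}

Canonical quantization uses instead the normal frequencies $\ep$, defined by $A(i\ep)\phi=0$. By a standard linearization \cite{markus}, this equation says that $(H^{1/2}\phi,\ep W^{1/2}\phi)$ is an eigenvector, with eigenvalue $1/\ep$, of the compact self-adjoint operator
\begin{equation}
G=\begin{pmatrix}2H^{-1/2}BH^{-1/2}&H^{-1/2}W^{1/2}\\ W^{1/2}H^{-1/2}&0\end{pmatrix}.
\end{equation}
The frequencies are therefore real. Since $A(\omega)^T=A(-\omega)$, they occur in pairs $\pm\ep_j$ with $0<\ep_1\leq\ep_2\leq\dots$. For the same reason $\theta$ is even in $\omega$ and $\kappa$ is even in $\tau$.

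The eigenvalues of $A(\omega)$ are in general not $\omega^2+\ep_j^2$, so the link between $\kappa$ and the $\ep_j$ needs an argument. I will first establish it for matrices and then pass to the limit.

Let $\Pi_n$ project on the first $n$ real eigenvectors of $H$. A subscript $n$ denotes compression to this space, and $G_n$ is the compression of $G$ by $\Pi_n\oplus1$. A Schur complement gives $\det(1-\ep G_n)=\det A_n(i\ep)/\det H_n$, and hence
\begin{equation}
\det A_n(\omega)=\det W_n\prod_{j=1}^n\big(\omega^2+\ep_{j,n}^2\big),
\label{detn}
\end{equation}
where the $1/\ep_{j,n}$ are the positive eigenvalues of $G_n$. The $G_n$ are nested compressions and converge to $G$ in norm. By the min--max principle, $\ep_{j,n}$ decreases to $\ep_j$.

Next we need a bound uniform in $n$. Ellipticity gives $\|B\phi\|\leq b\|H^{1/2}\phi\|$ for some $b$. Thus for real $\omega$ and $y$ the Hermitian part of $A(\omega+iy)$ obeys
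\[
(\omega^2-y^2)W-2yB+H\ \geq\ \tfrac12H+c_0\omega^2-C_0y^2
\]
with positive constants $c_0$, $C_0$. Every matrix $X$ satisfies the trace norm inequality $\|e^{-X}\|_1\leq\tr e^{-(X+X^\dagger)/2}$ \cite{bhatia}. Therefore
\begin{equation}
\big\|e^{-tA_n(\omega+iy)}\big\|_1\leq e^{-t(c_0\omega^2-C_0y^2)}\Tr e^{-tH/2}.
\label{tn}
\end{equation}

For fixed complex $\omega$, the numerical ranges of $A(\omega)$ and of all the $A_n(\omega)$ lie in one sector of half-angle less than $\pi/2$. For $z$ outside this sector,
\[
(A(\omega)-z)^{-1}=H^{-1/2}(1+Y)^{-1}H^{-1/2},\qquad Y=H^{-1/2}(W\omega^2+2i\omega B-z)H^{-1/2}.
\]
The operator $Y$ is compact, so $\Pi_nY\Pi_n\to Y$ in norm. The truncated resolvents, extended by zero, then converge in norm, and by Cauchy's integral so do the semigroups. The bound (\ref{tn}) passes to the limit by lower semicontinuity of the trace norm. Writing $e^{-tA}=(e^{-tA/2})^2$ improves the convergence to trace norm. Hence $\theta$ is entire in $\omega$ and obeys the bound (\ref{tn}), and $\kappa_n\to\kappa$ pointwise.

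Now shift the $\omega$ contour to $y=\tau/2C_0t$ and use $\Tr e^{-tH/2}\leq Ct^{-d/2}e^{-c_1t}$. For every $p\geq0$, and with a possibly smaller $c_1>0$,
\begin{equation}
|\partial_\tau^p\kappa(t,\tau)|\leq C_p\,t^{-(D+p)/2}\,e^{-c_1(t+\tau^2/t)}.
\label{gauss}
\end{equation}
The same estimate holds for $\kappa_n$, uniformly in $n$.

For the matrices $A_n$ and real $\omega$ we have
\[
\int_0^\infty\frac{dt}{t}\,\partial_\omega\theta_n=-\tr\big(A_n^{-1}\partial_\omega A_n\big)=-\partial_\omega\ln\det A_n .
\]
Duhamel's formula gives $|\partial_\omega^2\theta_n|\leq C(n)\,[t+t^2(1+\omega^2)]\,e^{-c_2t(1+\omega^2)}$ with $c_2>0$, which is integrable against $d\omega\,dt/t$. Two integrations by parts, Fubini's theorem and (\ref{detn}) then yield
\[
\tau^2\int_0^\infty\frac{dt}{t}\,\kappa_n(t,\tau)=\sum_{j=1}^n\int\frac{d\omega}{2\pi}\,e^{i\omega\tau}\,\partial_\omega^2\ln(\omega^2+\ep_{j,n}^2)=|\tau|\sum_{j=1}^ne^{-|\tau|\ep_{j,n}}.
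\]
Let $n\to\infty$, using dominated convergence on the left and monotone convergence on the right. This gives the link we need,
\begin{equation}
\int_0^\infty\frac{dt}{t}\,\kappa(t,\tau)=\frac1{|\tau|}\sum_je^{-|\tau|\ep_j},\qquad\tau\neq0 .
\label{key}
\end{equation}

The thermal part of $\ln Z$ follows at once. Poisson summation over the Matsubara frequencies gives $\Tr e^{-tA}=\beta\sum_{l\in\mathbb Z}\kappa(t,l\beta)$. By (\ref{gauss}), the terms with $l\neq0$ contribute an entire function to $\Gamma(s)\zeta(s|A)$. By (\ref{key}), its value at $s=0$ is $-2\sum_j\ln(1-e^{-\beta\ep_j})$. Thus
\begin{equation}
\ln Z=-\beta E_0-\sum_j\ln\big(1-e^{-\beta\ep_j}\big),\qquad E_0=-\frac12\,\partial_s\Big[\frac{M^{2s}I(s)}{\Gamma(s)}\Big]_{s=0},
\label{split}
\end{equation}
where $I(s)=\int_0^\infty dt\,t^{s-1}\kappa(t,0)$ will be continued to $s=0$ in the next section.

We want to compare $E_0$ with the zero-point sum. For a positive sequence $c=(c_j)$, the usual zeta-regularized value of $\frac12\sum_jc_j$ is \cite{casimir}
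\begin{equation}
\cE[c]=-\frac12\,\partial_s\Big[\frac{M^{2s}J_c(s)}{\Gamma(s)}\Big]_{s=0},\qquad J_c(s)=\frac{\Gamma(s-\frac12)}{\sqrt{4\pi}}\sum_jc_j^{\,1-2s}.
\label{cas}
\end{equation}
When $W=1$ and $B=0$ one has $I=J_\ep$, and so $E_0=\cE[\ep]$. In general the two differ.

\section{The anomaly of the zero-point sum}
\label{sec3}

The difference is controlled by $\kappa$ at separations $\tau$ of order $\sqrt t$. In both cases (a) and (b) there are Schwartz functions $g_j$ such that, for $t\leq1$ and all $p$ and $q$,
\begin{equation}
\kappa(t,2v\sqrt t)=\sum_{j=0}^Dt^{(j-D)/2}g_j(v)+\mathcal R(t,v),\qquad|\partial_v^p\mathcal R|\leq C_{pq}\,t^{1/2}(1+|v|)^{-q}.
\label{exp}
\end{equation}

In case (a) this follows from the classical heat parametrix \cite{greiner}. Consider a second order system on a closed $D$-manifold whose principal symbol has positive definite Hermitian part. For any $K$ and $p$, its heat kernel agrees up to $O(t^K)$ in the $C^p$ norm with a finite sum of terms $t^{(j-D)/2}\psi_j(x,(x-x')/\sqrt t)$, $j\geq0$, written in charts with cutoffs. The $\psi_j$ are smooth, are of Schwartz class in the second argument, and are computed locally from the coefficients.

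Apply this to $A$ on a circle of length one. Set the spatial points equal, take the matrix trace and integrate over $\Sigma$. The heat kernel becomes $\sum_l\kappa(t,\tau+l)$ and the $\psi_j$ become the $g_j$. For $|\tau|$ below a small fixed $\tau_0$, the terms $l\neq0$ are negligible by (\ref{gauss}). There $|v|\leq\tau_0t^{-1/2}$, so the error $O(t^K)$ obeys (\ref{exp}) once $K$ is large. For $|\tau|\geq\tau_0$, both $\kappa$ and the $g_j$, with their derivatives, are smaller than any power of $t$ and of $1/|v|$. This proves (\ref{exp}) in case (a).

In case (b) the $g_j$ can be found explicitly. Write
\begin{equation}
\Tr e^{-t(H+zB)}=\sum_{r\geq0}f_r(t)\,z^r,\qquad f_r(t)\sim\sum_{k}h_{k,r}\,t^{(k-d)/2}.
\label{hkr}
\end{equation}
The ordinary heat expansion on $\Sigma$ \cite{greiner,heat} is uniform for $z$ in bounded subsets of $\mathbb C$, so the second formula follows from Cauchy's theorem. The same coefficients enter the spectral asymptotics of Ref.~\cite{fur2}. The Dyson series and H\"older's inequality give $|f_r|\leq(t\|B\|)^r\Tr e^{-tH}/r!$, so that $h_{k,r}=0$ for $k<2r$. Odd $r$ do not occur, because $\theta$ is even. Putting $z=2i\omega$ and Fourier transforming,
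\[
\kappa(t,2v\sqrt t)=\frac1{\sqrt{4\pi}}\sum_rf_r(t)\,t^{-(r+1)/2}\,\partial_v^re^{-v^2}.
\]
By the Hermite function bound $|\partial_v^re^{-v^2}|\leq C\,2^{r/2}\sqrt{r!}\,e^{-v^2/2}$, the terms with $r>D$ sum to a remainder of the form required in (\ref{exp}). Expanding the finitely many other terms proves (\ref{exp}), with
\begin{equation}
g_D(v)=\frac1{\sqrt{4\pi}}\sum_{l=0}^{[D/2]}h_{D+2l,2l}\,\partial_v^{2l}e^{-v^2}.
\label{gD}
\end{equation}

We can now compare the two vacuum energies. Introduce the transform
\begin{equation}
\cM_sg=\frac2{\Gamma(s)}\int_0^\infty dv\,v^{2s-1}g(v)=-\frac1{\Gamma(s+1)}\int_0^\infty dv\,v^{2s}g'(v).
\end{equation}
The second form is holomorphic for $\re s>-\frac12$ and shows that $\cM_0g=g(0)$. Multiply (\ref{key}) by $\tau^{2s-1}$ and integrate over $\tau>0$. By (\ref{gauss}) this converges absolutely for $\re s>D/2$, and the right side gives $\Gamma(2s-1)\sum_j\ep_j^{1-2s}$. With $\tau=2v\sqrt t$ and the duplication formula,
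\begin{equation}
J_\ep(s)=\int_0^\infty dt\,t^{s-1}\,\cM_s\big[\kappa(t,2v\sqrt t)\big].
\end{equation}
Inserting (\ref{exp}) continues this to $\re s>-\frac12$:
\begin{equation}
J_\ep(s)=\sum_{j=0}^D\frac{\cM_sg_j}{s+(j-D)/2}+\int_0^1dt\,t^{s-1}\cM_s\mathcal R+\int_1^\infty dt\,t^{s-1}\cM_s\kappa .
\label{cont}
\end{equation}
The function $I(s)$ is given by the same expression with $\cM_0$ in place of $\cM_s$. In the difference $J_\ep-I$, every term therefore vanishes at $s=0$ except the one with $j=D$, which tends to $\partial_s\cM_sg_D|_{s=0}$.

Together with (\ref{split}) and (\ref{cas}) this proves the first result. {\em In cases (a) and (b), for every $D$, $N$ and $\beta$,}
\begin{equation}
\begin{aligned}
\ln Z&=-\beta\big(\cE[\ep]+\cA\big)-\sum_j\ln\big(1-e^{-\beta\ep_j}\big),\\
\cA&=\frac12\,\partial_s\cM_sg_D\Big|_{s=0}=-\frac12\int_0^\infty dv\,(\gamma+2\ln v)\,g_D'(v),
\end{aligned}
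\label{main}
\end{equation}
where $\gamma$ is Euler's constant. The anomaly $\cA$ is local in the background, and depends on neither $\beta$ nor $M$.

In case (b) it can be evaluated. Integration by parts gives
\[
\cM_s\,\partial_v^{2l}e^{-v^2}=2^l(2s-1)(2s-3)\cdots(2s-2l+1).
\]
Hence (\ref{gD}) leads to the finite sum
\begin{equation}
\cA=\frac1{\sqrt{4\pi}}\sum_{l=1}^{[D/2]}(-1)^{l+1}\,\frac{(2l)!}{l!}\Big(1+\frac13+\dots+\frac1{2l-1}\Big)\,h_{D+2l,2l}.
\label{closed}
\end{equation}

For $D\leq4$ only standard heat coefficients are needed \cite{heat}. I quote densities in units of $(4\pi)^{-d/2}$, with upper signs for Dirichlet and lower signs for Robin conditions. The bulk density of $h_{2r,r}$ is $\tr(-B)^r/r!$. That of $h_{6,2}$ is, after an integration by parts,
\[
-\tr\big[\tfrac12B^2(U-R/6)+\tfrac1{12}(\nabla B)^2\big],
\]
where $R$ is the scalar curvature of $\Sigma$.

By dimension counting, $h_{2r,r}$ has no boundary density, and that of $h_{5,2}$ is a universal multiple of $\tr B^2$. That of $h_{6,2}$ is a universal combination of $\chi\tr B^2$, $\tr SB^2$ and $\tr B\nabla_nB$, where $\chi$ is the trace of the extrinsic curvature, positive for a ball. To fix the constants, let $B$ in (\ref{hkr}) be an arbitrary matrix function and add a number $x$ to it. The trace is multiplied by $e^{-tzx}$, so
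\[
h_{k+2,2}\to h_{k+2,2}-x\,h_{k,1}+\tfrac12x^2h_{k-2,0}.
\]
The constants are then read off from the known boundary densities $\mp\frac14\sqrt{4\pi}\,\tr1$ in $h_{1,0}$ and $\tr(\chi/3+2S)$ in $h_{2,0}$, and from the term $\pm\frac12\tr\nabla_nB$ in $h_{4,1}$. For $D=2,3,4$ one finds
\begin{align}
\cA_2&=\frac1{4\pi}\int_\Sigma\tr B^2,\qquad\qquad\cA_3=\mp\frac1{16\pi}\int_{\partial\Sigma}\tr B^2,\label{A23}\\
\cA_4&=-\frac1{16\pi^2}\int_\Sigma\tr\Big[B^2\Big(U-\frac R6\Big)+\frac16(\nabla B)^2+\frac23B^4\Big]
+\frac1{16\pi^2}\int_{\partial\Sigma}\tr\Big[B^2\Big(\frac\chi3+2S\Big)\mp B\nabla_nB\Big].\label{A4}
\end{align}
Notice that a boundary produces an anomaly in odd $D$, where Ref.~\cite{fil}, working without one, found none. For the model (\ref{O2}) with constant background on a flat torus,
\begin{equation}
\cA_4=-\frac V{8\pi^2}\,\mu^2\Big(\bar m^2-\frac{\mu^2}3\Big),
\label{flat}
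\end{equation}
which matches the zero-point calculation of Ref.~\cite{mt}.

\section{The algebraic determinant}
\label{sec4}

The prescription of Ref.~\cite{fil} makes sense when the entries of $A$ commute. Take then case (b) with constant $B$ and $U$, no gauge connection, and $S$ proportional to the identity. The matrices $B$ and $U$ need not commute with each other.

Let $E_i^2$ be the eigenvalues of the scalar operator $-\nabla^2$ on $\Sigma$, shifted by a constant so as to be positive. The function $\sum_iE_i^{-z}$ converges for $\re z>d$ and continues meromorphically with only simple poles \cite{heat}. I call a positive sequence $u$ {\em admissible} if it has an asymptotic expansion $u_i\sim E_i+\sum_{r\geq0}\alpha_rE_i^{-r}$.

On the $i$th spatial mode $H$ is an $N\times N$ matrix, and the frequencies are the eigenvalues of
\[
\begin{pmatrix}0&H^{1/2}\\H^{1/2}&-2B\end{pmatrix}.
\]
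Divided by $E_i$, this is a Hermitian matrix analytic in $1/E_i$, with eigenvalues $\pm1$ at $1/E_i=0$. By Rellich's theorem its eigenvalues can be labelled analytically \cite{kato}. So the positive frequencies form $N$ admissible sequences $\ep_a$, and the algebraic determinant is
\begin{equation}
P=\prod_{a=1}^N(\ep_a+\partial_\tau)(\ep_a-\partial_\tau).
\label{P}
\end{equation}

More generally, take admissible sequences $u_1,\dots,u_n$ and $w_1,\dots,w_n$, and set
\[
F_{jk}=(u_j+\partial_\tau)(w_k-\partial_\tau),\qquad F=\prod_{j=1}^nF_{jj}.
\]
Complex powers are defined by adding the principal logarithms of the linear factors. For $F_{jk}$ and for $P$ this is the usual principal power.

A single factor is elementary. With $c=(u_j+w_k)/2$ and $\nu=(w_k-u_j)/2$, its eigenvalues are $(\omega+i\nu)^2+c^2$. Poisson summation gives the heat trace
\[
\frac{\beta}{\sqrt{4\pi t}}\sum_{i}\sum_{l\in\mathbb Z}e^{-tc_i^2-l^2\beta^2/4t+l\beta\nu_i}.
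\]
Since $c>|\nu|$, the Mellin transform can be taken term by term, and
\begin{equation}
\ln\det\frac{F_{jk}}{M^2}=2\beta\,\cE\Big[\frac{u_j+w_k}2\Big]+\sum_i\ln\big[(1-e^{-\beta u_{j,i}})(1-e^{-\beta w_{k,i}})\big].
\label{two}
\end{equation}

For the product, drop the index $i$ and write
\[
\rho^2=E^2+\omega^2,\qquad\xi_j=\frac{u_j-E}{E+i\omega},\qquad\eta_k=\frac{w_k-E}{E-i\omega},\qquad x_j=\ln(1+\xi_j),\qquad y_k=\ln(1+\eta_k).
\]
Let $\langle\cdot\rangle$ denote the mean over the $n$ values of $j$ or $k$. For large $\re s$,
\begin{equation}
\frac1{n^2}\sum_{j,k}\zeta(s|F_{jk})-\zeta\Big(\frac sn\Big|F\Big)
=\sum_{i,\omega}\rho^{-2s}\Big[\langle e^{-sx}\rangle\langle e^{-sy}\rangle-e^{-s\langle x\rangle-s\langle y\rangle}\Big]
=s^2\sum_{i,\omega}\rho^{-2s}\,\Psi(s).
\label{diff}
\end{equation}
The function $\Psi$ defined here is entire in $s$ and vanishes to second order at $\xi=\eta=0$. Moreover
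\begin{equation}
\Psi(0)=\tfrac12\big(\langle x^2\rangle-\langle x\rangle^2\big)+\tfrac12\big(\langle y^2\rangle-\langle y\rangle^2\big)
\label{var}
\end{equation}
contains no product of a $\xi$ with an $\eta$. I claim that, for this reason, the last sum in (\ref{diff}) is regular at $s=0$.

The $\xi_j$ and $\eta_k$ are $O(1/\rho)$. Expand $\Psi$ in them through degree $D$, and then expand $u_j-E$ and $w_k-E$ in powers of $1/E$:
\[
\Psi(s)=\sum_{2\leq p+q\leq D}\ \sum_{r=0}^{D-1}\frac{\alpha_{pqr}(s)}{E^r(E+i\omega)^p(E-i\omega)^q}+O\big(\rho^{-D-1}+E^{-D}\rho^{-2}\big).
\]
The remainder is locally uniform in $s$, and contributes a holomorphic function for $\re s>-\frac12$. The $\alpha_{pqr}$ are polynomials. By (\ref{var}), they vanish at $s=0$ whenever $p$ and $q$ are both positive.

In the same half-plane, Poisson summation and Cauchy's beta integral give
\[
\sum_\omega(E+i\omega)^{-s-p}(E-i\omega)^{-s-q}=\beta\,\frac{\Gamma(2s+p+q-1)}{\Gamma(s+p)\Gamma(s+q)}\,(2E)^{1-2s-p-q}+O(e^{-\beta E/2}).
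\]
The error is holomorphic, and is estimated by shifting the contours by $\pm iE/2$. The remaining sum over $i$ produces at most a simple pole at $s=0$. If $p$ or $q$ is zero, this pole is cancelled by $1/\Gamma(s)$. Otherwise it is cancelled by $\alpha_{pqr}(s)$. The claim follows, and so (\ref{diff}) is $O(s^2)$.

Comparing values and first derivatives at $s=0$ gives the second result. {\em For any admissible sequences,}
\begin{equation}
\ln\det\frac F{M^{2n}}=\frac1n\sum_{j,k=1}^n\ln\det\frac{F_{jk}}{M^2}.
\label{pair}
\end{equation}
Each permutation $\pi$ gives a factorization $F=\prod_jF_{j\pi(j)}$, and (\ref{pair}) says that {\em the multiplicative anomalies of these $n!$ factorizations add up to zero}. It was known that the anomaly of many commuting factors reduces to those of pairs \cite{cfm,dow2}. In (\ref{pair}) no anomaly is left on the right side at all.

For the free gas the two factorizations are those in (\ref{KL}), so
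\begin{equation}
a(K_+,K_-)=-a(L_+,L_-).
\end{equation}
This was conjectured for flat space in Ref.~\cite{efvz}, Eq.~(93), and checked there for $D=2$ and $4$. It now holds for every $D$ and every $\Sigma$, with or without boundary.

Applying (\ref{two}) and (\ref{pair}) to $P$, the quantity $\ln Z_{\rm alg}=-\frac12\ln\det(P/M^{2N})$ studied in Ref.~\cite{fil} becomes, for any $N$ and any interaction,
\begin{equation}
\ln Z_{\rm alg}=-\beta E_{\rm alg}-\sum_{a,i}\ln\big(1-e^{-\beta\ep_{a,i}}\big),\qquad E_{\rm alg}=\frac1N\sum_{a,b=1}^N\cE\Big[\frac{\ep_a+\ep_b}2\Big].
\label{alg}
\end{equation}

To compare this with $E_0$, let $\Res f$ be the residue of $\sum_if_iE_i^{-z}$ at $z=0$. For $r\geq2$,
\begin{equation}
\binom{1-2s}{r}=-\frac{2s\,(-1)^r}{r(r-1)}+O(s^2).
\label{binom}
\end{equation}
In the binomial expansion of $\sum_i(c_i\pm\nu_i)^{1-2s}$, such a term therefore survives at $s=0$ only through a pole. The remainder beyond order $D$ converges and vanishes there. For admissible $c\pm\nu$ this gives
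\begin{equation}
\cE[c+\nu]+\cE[c-\nu]-2\cE[c]=-\sum_{l=1}^{[D/2]}\frac{\Res\big(\nu^{2l}c^{1-2l}\big)}{2l(2l-1)}.
\label{shift}
\end{equation}

Consider finally the model (\ref{O2}) on a flat three-torus. Here $\Res f$ is $V/2\pi^2$ times the coefficient of $k^{-3}$ in $f$ at large momentum $k$. Put $\bar E^2=k^2+\bar m^2$ and $E_\pm^2=\bar E^2-\mu^2\pm\delta$. The frequencies solve $(E_+^2-\ep^2)(E_-^2-\ep^2)=4\mu^2\ep^2$, so they equal $c\pm\nu$ with
\begin{equation}
\begin{aligned}
c^2&=\mu^2+\tfrac14(E_++E_-)^2=\bar E^2-\frac{\delta^2}{4k^2}+O(k^{-4}),\\
\nu^2&=\mu^2+\tfrac14(E_+-E_-)^2=\mu^2+\frac{\delta^2}{4k^2}+O(k^{-4}).
\end{aligned}
\end{equation}
The right side of (\ref{shift}) is then $(V/8\pi^2)[\mu^2(\bar m^2-\mu^2/3)-\delta^2/2]$. Combining this with (\ref{main}), (\ref{flat}) and (\ref{alg}),
\begin{equation}
E_0=2\cE[c]-\frac{V\delta^2}{16\pi^2},\qquad E_{\rm alg}=E_0+\frac V{16\pi^2}\Big[\mu^2\Big(\bar m^2-\frac{\mu^2}3\Big)+\frac{\delta^2}2\Big].
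\label{int}
\end{equation}
At $\lambda=0$ the second formula reproduces (\ref{extra}). For $\lambda\neq0$, the quantity $2\beta(E_{\rm alg}-E_0)$ equals the anomaly between the two eigenvalues of $A$ found from the Wodzicki residue in Ref.~\cite{efvz}, Eq.~(92). This is an independent check of (\ref{closed}) and (\ref{pair}).

In infinite volume, insert $c^{1-2s}=\bar E^{1-2s}-\frac18(1-2s)\delta^2\bar E^{-3-2s}+O(k^{-5-2s})$ in (\ref{cas}). The first two terms integrate to Gamma functions and the rest converges at $s=0$. The result is
\begin{equation}
\frac{E_0}V=\frac{\bar m^4}{32\pi^2}\Big(\ln\frac{\bar m^2}{M^2}-\frac32\Big)+\frac{\delta^2}{32\pi^2}\ln\frac{\bar m^2}{M^2}+\int\frac{d^3k}{(2\pi)^3}\Big(c-\bar E+\frac{\delta^2}{8\bar E^3}\Big).
\label{explicit}
\end{equation}
Equations (\ref{alg}), (\ref{int}) and (\ref{explicit}) supply the zeta-regularized interacting partition function left open in Ref.~\cite{fil}. The zero temperature problem has been treated in dimensional regularization in Ref.~\cite{nps}. The sign of the $m^4$ term agrees with Ref.~\cite{evans} and is opposite to the one printed in Ref.~\cite{fil}.

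\section{Implications}
\label{sec5}

Suppose that a constant, Hermitian, purely imaginary matrix $Q$ commutes with $B$ and $H$, so that it generates an unbroken symmetry. Its chemical potential enters through $A(\omega)\to A(\omega+i\mu Q)$. On each eigenspace of $Q$ this only shifts the contour in the integral defining $\kappa(t,0)$, which is allowed by (\ref{tn}). Therefore {\em $E_0$ is independent of $\mu$}, in every background of type (a) or (b), as long as the system stays stable. The determinant of the full matrix thus contains no term like (\ref{extra}) in the unbroken phase. The $\mu$ dependence of the zero-point sum is cancelled exactly by $\cA$.

We can also answer the question of Ref.~\cite{mt} for the factorizations built from (\ref{P}). In the unbroken phase $\ep_a=\ep_a^0-\mu q_a$, where the $q_a$ are the charges. Distribute the linear factors of $P$ into groups, with group $\sigma$ containing $n_\sigma$ factors $\ep_a+\partial_\tau$ and $n_\sigma$ factors $\ep_b-\partial_\tau$. Regularize each group separately. By (\ref{two}) and (\ref{pair}) the vacuum energy is
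\begin{equation}
\sum_\sigma\frac1{n_\sigma}\sum_{(a,b)\in\sigma}\cE\Big[\frac{\ep_a^0+\ep_b^0}2-\mu\,\frac{q_a+q_b}2\Big].
\label{groups}
\end{equation}

For a constant $x$, Eq.~(\ref{binom}) shows that $\cE[c-x]$ is a polynomial of degree $D$ in $x$. Its leading coefficient is $-\Res(E^{-d})/(2Dd)$, which is independent of $c$ and is negative by Weyl's law. The coefficient of $\mu^D$ in (\ref{groups}) is therefore a nonzero multiple of $\sum_\sigma n_\sigma^{-1}\sum_{(a,b)\in\sigma}(q_a+q_b)^D$. For even $D$ no cancellation is possible in this sum, and when it vanishes $\mu$ drops out of (\ref{groups}) altogether.

Hence, {\em in even dimensions, the vacuum energy is independent of $\mu$ if and only if $q_a+q_b=0$ whenever $\ep_a+\partial_\tau$ and $\ep_b-\partial_\tau$ lie in the same group}. The factorization $K_\pm$ passes this test. The factorization $L_\pm$ fails it, and so does $P$ itself as soon as one field is charged.

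Formula (\ref{alg}) also sharpens Dowker's objection. Add to the free charged gas in flat $D=4$ a number $N-2$ of neutral fields of the same mass, coupled to nothing. From (\ref{alg}) and (\ref{shift}),
\begin{equation}
E_{\rm alg}-E_0=\frac V{16\pi^2}\Big(\mu^2m^2-\frac{N+6}{12N}\,\mu^4\Big).
\end{equation}
The charge density derived from $Z_{\rm alg}$ would thus depend on the number of neutral spectators. The charge renormalization of Ref.~\cite{fil} is linear in $\mu$ and cannot remove this dependence. The term (\ref{extra}) is therefore a property of the prescription rather than of the gas.

The anomaly $\cA$, on the other hand, has a thermodynamic meaning. The thermal free energy has the Mellin representation
\[
\frac1\beta\sum_j\ln\big(1-e^{-\beta\ep_j}\big)=-\int_{\re s=D}\frac{ds}{2\pi i}\,\Big(\frac2\beta\Big)^{2s}\Gamma(s)\,\zeta_R(2s)\,J_\ep(s),
\]
where $\zeta_R$ is Riemann's function. By (\ref{cont}) and repeated integration by parts in $v$, the product $\Gamma(s)J_\ep(s)$ decays faster than any power in vertical strips. We may therefore move the contour to $\re s=-\frac14$.

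Write $J_\ep=g_D(0)/s+J_0+O(s)$. The pole at $s=0$ contributes $\frac12[J_0+g_D(0)(2\ln(4\pi/\beta)-\gamma)]$, while $\cE[\ep]=-\frac12[J_0+g_D(0)(\gamma+\ln M^2)]$. The nonlocal number $J_0$ cancels in the sum. For $T=1/\beta\to\infty$ we obtain
\begin{equation}
-T\ln Z=\sum_{p=1}^Db_pT^p+b'\,T\ln T+g_D(0)\Big(\ln\frac{4\pi T}M-\gamma\Big)+\cA+O(T^{-1/2}),
\label{high}
\end{equation}
where $b_p$ and $b'$ come from the poles at $s=p/2$. So $\cA$ is the constant term of the high temperature expansion, once the logarithm is written in this standard form. For the free gas, (\ref{flat}) is indeed the term $-V\mu^2(3m^2-\mu^2)/24\pi^2$ of Haber and Weldon \cite{hw}. Equation (\ref{A4}) extends it to curved cavities, variable potentials and non-commuting mass matrices.

\section{Further systems}
\label{sec6}

In case (a) the anomaly need not be polynomial in the background. A gas moving with velocity $|\Omega|<1$ along a flat torus has $A(\omega)=(\omega+i\Omega k_1)^2+k^2+m^2$. The Gaussian integrals give $g_D(v)=g_D(0)e^{-(1-\Omega^2)v^2}$, and so
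\begin{equation}
\cA=-\tfrac12\,g_D(0)\ln(1-\Omega^2).
\end{equation}
In the logarithm of (\ref{high}) this replaces $T$ by the rest frame temperature $T/\sqrt{1-\Omega^2}$, as Lorentz invariance requires.

Local corrections of a similar kind have appeared in other problems. The variation of $\cA_2$ with respect to an electrostatic potential is linear in that potential, like the term which Wernersson and Zahn \cite{wz} add to the mode sum for the vacuum charge in two dimensions. A gauge dependent local term has been found in the spectral energy of a Dirac field in a bag \cite{bag}. Multiplicative anomalies also correct the Casimir energy of higher derivative operators on spheres \cite{aros}. Mathematically, (\ref{main}) is akin to the formula of Lesch and Vertman \cite{lv}, in which a local term separates the determinant of a direct sum from the regularized sum of the determinants.

Several cases are not covered here. Fermions, exact zero modes at finite volume, and horizons or ergoregions lie outside the assumptions of Sec.~\ref{sec1}. I have also not treated a boundary together with a first order $B$, as in a rotating container. For that system the argument of Sec.~\ref{sec2} is unchanged, and the only missing step is the expansion (\ref{exp}).

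\begin{thebibliography}{99}

\bibitem{kap} J.I.~Kapusta, Phys. Rev. D {\bf 24}, 426 (1981).

\bibitem{hw} H.E.~Haber and H.A.~Weldon, Phys. Rev. Lett. {\bf 46}, 1497 (1981); Phys. Rev. D {\bf 25}, 502 (1982).

\bibitem{bbd} K.~Benson, J.~Bernstein and S.~Dodelson, Phys. Rev. D {\bf 44}, 2480 (1991).

\bibitem{fil} A.~Filippi, {\em Chemical potential and multiplicative anomaly}, hep-th/9809098.

\bibitem{efvz} E.~Elizalde, A.~Filippi, L.~Vanzo and S.~Zerbini, Phys. Rev. D {\bf 57}, 7430 (1998). Equation numbers refer to hep-th/9710171.

\bibitem{wod} M.~Wodzicki, in Lecture Notes in Mathematics {\bf 1289}, 320 (Springer, 1987); M.~Kontsevich and S.~Vishik, in {\em Functional Analysis on the Eve of the 21st Century}, vol.~1, 173 (Birkh\"auser, 1995).

\bibitem{dow} J.S.~Dowker, {\em On the relevance of the multiplicative anomaly}, hep-th/9803200.

\bibitem{mt} J.J.~McKenzie-Smith and D.J.~Toms, {\em Zero-point energies and the multiplicative anomaly}, hep-th/0005201; see also Phys. Rev. D {\bf 58}, 105001 (1998).

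\bibitem{evans} T.S.~Evans, {\em Vacuum energy densities and multiplicative anomalies in a free Bose gas}, hep-th/0104128.

\bibitem{fz} D.V.~Fursaev and A.~Zelnikov, {\em Thermodynamics, Euclidean gravity and Kaluza-Klein reduction}, hep-th/0104027.

\bibitem{fur1} D.V.~Fursaev, {\em Statistical mechanics, gravity, and Euclidean theory}, hep-th/0107089.

\bibitem{fur2} D.V.~Fursaev, {\em Spectral asymptotics of eigen-value problems with non-linear dependence on the spectral parameter}, hep-th/0201219.

\bibitem{fur3} D.V.~Fursaev, {\em Black hole thermodynamics and perturbative quantum gravity}, arXiv:2210.06081, Sec.~7.1.

\bibitem{zeta} D.B.~Ray and I.M.~Singer, Adv. Math. {\bf 7}, 145 (1971); J.S.~Dowker and R.~Critchley, Phys. Rev. D {\bf 13}, 3224 (1976); S.W.~Hawking, Commun. Math. Phys. {\bf 55}, 133 (1977).

\bibitem{markus} A.S.~Markus, {\em Introduction to the Spectral Theory of Polynomial Operator Pencils} (AMS, 1988).

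\bibitem{bhatia} R.~Bhatia, {\em Matrix Analysis} (Springer, 1997), Sec.~IX.3.

\bibitem{casimir} S.K.~Blau, M.~Visser and A.~Wipf, Nucl. Phys. B {\bf 310}, 163 (1988); G.~Cognola, L.~Vanzo and S.~Zerbini, J. Math. Phys. {\bf 33}, 222 (1992).

\bibitem{greiner} P.~Greiner, Arch. Rational Mech. Anal. {\bf 41}, 163 (1971).

\bibitem{heat} P.B.~Gilkey, {\em Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed. (CRC Press, 1995); D.V.~Vassilevich, Phys. Rep. {\bf 388}, 279 (2003), Secs.~4 and 5.

\bibitem{kato} T.~Kato, {\em Perturbation Theory for Linear Operators} (Springer, 1966), Sec.~II.6.

\bibitem{cfm} V.~Castillo-Garate, E.~Friedman and M.~M\u{a}ntoiu, {\em The multiplicative anomaly of three or more commuting elliptic operators}, Math. Res. Lett. {\bf 22} (2015).

\bibitem{dow2} J.S.~Dowker, {\em Calculation of the multiplicative anomaly}, arXiv:1412.0549.

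\bibitem{nps} A.~Nicolis, A.~Podo and L.~Santoni, {\em The connection between nonzero density and spontaneous symmetry breaking for interacting scalars}, arXiv:2305.08896.

\bibitem{wz} J.~Wernersson and J.~Zahn, {\em Vacuum polarization near boundaries}, arXiv:2010.05499.

\bibitem{bag} {\em Vacuum energy and charge of a spinor field in the background of a point charge}, arXiv:2612.48403.

\bibitem{aros} R.~Aros, F.~Bugini, D.E.~D\'iaz and B.~Z\'u\~niga, {\em Multiplicative anomaly matches Casimir energy for GJMS operators on spheres}, arXiv:2309.04471.

\bibitem{lv} M.~Lesch and B.~Vertman, {\em Regularizing infinite sums of zeta-determinants}, arXiv:1306.0780.

\end{thebibliography}
\end{document}
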